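\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\hn}{\mathcal{H}^{n}}
\newcommand{\hne}{\mathcal{H}^{n+1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\overline{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Isoperimetric monotonicity for $H^k$-flows]{A Short Proof of the Isoperimetric Monotonicity for Flows by Powers of the Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulze proved that an isoperimetric difference decreases along the weak level-set flow with speed $H^k$, for $k>n$ in $\R^{n+1}$ and for $k\geq 1$ in Cartan-Hadamard $3$-manifolds. We give a short proof in which the required curvature estimate is made on the smooth solutions of the regularised equation. It needs no varifolds and no regularity theory for the level sets, and it covers all $k\geq n-1$. With a weight in the equation, the same argument gives the Euclidean isoperimetric inequality without a restriction on the dimension, as well as Kleiner's comparison theorem.
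\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N^{n+1}$ is one of the following spaces:
\begin{itemize}
\item[(a)] $n=2$, and $N$ is complete and simply connected with sectional curvatures at most $-\kappa\leq0$;
\item[(b)] $n\geq3$ and $N=\R^{n+1}$, in which case we put $\kappa=0$.
\end{itemize}
Consider closed hypersurfaces in $N$ with mean curvature $H>0$ and outer unit normal $\nu$, moving by
\begin{equation}\tag{$\star$}
\frac{\p F}{\p t}=-H^k\nu ,\qquad k\geq n-1 .
\end{equation}
In the model space of curvature $-\kappa$, a geodesic sphere of area $a$ has mean curvature $H_\kappa(a)$ and encloses the volume $f_\kappa(a)$, where
\[
H_\kappa(a):=n\Big(\big(|\Sn|/a\big)^{2/n}+\kappa\Big)^{1/2},\qquad
f_\kappa(a):=\int_0^a\frac{db}{H_\kappa(b)} .
\]
In particular $f_0(a)=a^{\frac{n+1}{n}}/c_{n+1}$, with the Euclidean isoperimetric constant $c_{n+1}=(n+1)|\Sn|^{1/n}$. If $A$ and $V$ are the area and the enclosed volume of a smooth solution of $(\star)$, then $f_\kappa(A)-V$ is nonincreasing.

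To follow the flow through singularities, Schulze \cite{Schulze08} uses elliptic regularisation. Let $\Omega\subset N$ be bounded and open, with smooth boundary of positive mean curvature. A \emph{weak $H^k$-flow generated by $\Omega$} is a uniform limit $u$, along some sequence $\eps_i\to0$, of uniformly Lipschitz solutions $u^{\eps}\in C^\infty(\overline\Omega)$ of
\begin{equation}\tag*{$(\star\star)_\eps$}
\Div\bigg(\frac{\nabla u^\eps}{\sqrt{\eps^2+|\nabla u^\eps|^2}}\bigg)=-\big(\eps^2+|\nabla u^\eps|^2\big)^{-\frac1{2k}}\ \text{ in }\Omega,\qquad u^\eps|_{\p\Omega}=0 .
\end{equation}
The hypersurface at time $t$ is the reduced boundary $\p^*\{u>t\}$.

\begin{thm}\label{main}
Let $N$ be as in {\rm(a)} or {\rm(b)}, let $k\geq n-1$, and let $u$ be a weak $H^k$-flow generated by $\Omega$, with $T:=\sup_\Omega u$. Then
\[
f_\kappa\big(\hn(\p^*\{u>t\})\big)-\hne(\{u>t\})
\]
is nonnegative and nonincreasing for $t\in[0,T)$. In particular, taking $\kappa=0$, so is
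\[
I_t=\big(\hn(\p^*\{u>t\})\big)^{\frac{n+1}{n}}-c_{n+1}\hne(\{u>t\}) .
\]
\end{thm}

The statement about $I_t$ is the main theorem of \cite{Schulze08}, where case (b) requires $k>n$. For $\kappa>0$ the monotonicity is proved there if $k>2$ and $\Omega$ minimizes area from the outside. Our proof also gives the isoperimetric inequalities of that paper, without its restriction $n\leq7$ and without the use of minimizing hulls.

\begin{cor}[Isoperimetric inequality]\label{iso}
Let $N$ be as in {\rm(a)} or {\rm(b)}. Every compact domain $U\subset N$ with smooth boundary satisfies
\[
\hne(U)\leq f_\kappa\big(\hn(\p U)\big).
\]
\end{cor}

The difficulty in Theorem \ref{main} is a sharp lower bound for the mean curvature of level sets which may be singular. In \cite{Schulze08} the graphs of $u^\eps/\eps$ are shown to converge as varifolds. The Euclidean bound is then obtained from Allard's regularity theorem, an estimate for $\nabla H$, Calder\'on-Zygmund theory, and a study of equidistant hypersurfaces and their cut loci. We estimate the smooth functions $u^\eps$ instead, and never define a mean curvature of the limit. In $\R^{n+1}$ this takes one contact argument, and in dimension three one integration by parts.

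The smooth monotonicity is attributed in \cite{Schulze08} to Huisken; for mean curvature flow of curves and surfaces see Topping \cite{Topping98}. Case (a) of the corollary is Kleiner's theorem \cite{Kleiner92}. Proofs of the Cartan-Hadamard conjecture have recently been announced, up to dimension nine in \cite{CGW26} and in all dimensions in \cite{OpenAI26}, see also \cite{ADNR26}. An isoperimetric inequality gives the sign of $I_t$ but not its monotonicity, and we do not use these results. Menne \cite{Menne} proved the sharp bound for $\int|H|^n$ on integral varifolds of codimension one, by way of their second order differentiability. This could replace part of the argument in \cite{Schulze08}, but it still requires the passage to varifolds. For $k=1$, Choi, Du, Park and Youn \cite{CDPY26} obtain sharp extinction time bounds by applying a Minkowski inequality to slices of the regularised flow.

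Our tools have the following sources. The convergence of areas in \S3 is close to arguments of Evans-Spruck \cite{ES95} and Metzger-Schulze \cite{MS08}. It uses the calibration from \cite[\S5]{Schulze08} and, as in Talenti \cite{Talenti76}, integrates the equation over superlevel sets. The Euclidean estimate is a version of the classical Gauss map argument (compare \cite{Almgren86}), carried out by the Alexandrov-Bakelman-Pucci method with curved test functions as in \cite{Cabre97,Savin07}; for that method on level sets see \cite{CDDM13}. The three-dimensional estimate adapts the first variation proof of the Willmore inequality due to Simon \cite{Simon93} and Schulze \cite{Schulze08,Schulze20}. Its vector field comes from the conformal dilations of Li and Yau \cite{LiYau82}, and also occurs in \cite{OpenAI26,ADNR26}. What we add is the direct use of these tools on the regularised equation, in particular Lemma \ref{contact}, and the weight which yields Corollary \ref{iso}.

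\medskip
\noindent{\bf Outline.} In \S2 we reduce the smooth case to two differential inequalities for area and volume. The first is proved for the weak flow in \S3 and the second in \S4. In \S5 we combine them to prove Theorem \ref{main}, and then deduce the corollary.

\section{The smooth case}

This section only serves as a guide. Along a smooth solution of $(\star)$ we have $-A'=\int H^{k+1}$ and $-V'=\int H^k$. Thus $\bH:=(-A'/A)^{1/(k+1)}$ is the $L^{k+1}$-average of $H$. A closed hypersurface satisfies $\int |H|^n\geq n^n|\Sn|$ in case (b) and $\int H^2\geq16\pi+4\kappa A$ in case (a). Since $k+1\geq n$, H\"older's inequality gives
\begin{equation}\label{two}
-V'\leq\bH^{\,k}A\qquad\text{and}\qquad \bH\geq H_\kappa(A).
\end{equation}
Consequently
\begin{equation}\label{chain}
-V'\leq\frac{-A'}{\bH}\leq\frac{-A'}{H_\kappa(A)}=-\big(f_\kappa(A)\big)' .
\end{equation}
The inequalities \eqref{two} involve only the functions $A$ and $V$ of one variable, so they make sense however singular the hypersurfaces are.

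\section{Elliptic regularisation}

We allow a weight $\chi\in C^\infty(\overline\Omega)$ with $0\leq\chi\leq1$. It is needed only for Corollary \ref{iso}; for Theorem \ref{main} one takes $\chi\equiv1$. If $\chi\not\equiv1$ we assume $k\geq n$.

Let $\Omega$ be bounded and open with smooth boundary, and let $\eps_i\searrow0$. For $u_i\in C^\infty(\overline\Omega)$ put
\[
W_i:=\sqrt{\eps_i^2+|\nabla u_i|^2},\quad X_i:=-\frac{\nabla u_i}{W_i},\quad h_i:=\Div X_i,\quad d\mu_i:=W_i\,d\hne .
\]
We assume that
\begin{equation}\label{eq}
h_i=\chi\,W_i^{-1/k}\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\p\Omega,
\end{equation}
and that $u_i\to u$ in $L^1(\Omega)$, where $u$ is bounded and $T:=\operatorname{ess\,sup}u>0$. The maximum principle gives $u_i\geq0$. For $0\leq s<t$ define
\begin{gather*}
E_t:=\{u>t\},\qquad \Omega_i(s,t):=\{s<u_i\leq t\},\\
A_i(s):=\int_{\{u_i>s\}}h_i\,d\hne,\qquad V(s):=\int_{\{u>s\}}\chi^k\,d\hne ,
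\end{gather*}
and $E_0:=\{u>0\}$. The functions $A_i$ are nonincreasing, and $A_i\leq\hn(\p\Omega)$ because $|X_i|\leq1$. By Helly's theorem we can pass to a subsequence such that $A_i\to A$ off a countable set, with $A$ nonincreasing and right-continuous on $[0,\infty)$. The function $V$ has these two properties as well. We call $t>0$ \emph{regular} if $A_i(t)\to A(t)$ and $\hne(\{u=t\})=0$. All but countably many $t$ are regular.

We use two standard facts about $BV$ functions, see \cite[Ch.~5]{EG}. First, for continuous $\psi\geq0$ the integral $\int\psi\,|Dv|$ is lower semicontinuous under $L^1$-convergence of $v$. Second, if $E$ has finite perimeter, then $|D\mathbf 1_E|$ is the restriction of $\hn$ to $\p^*E$, the divergence theorem holds on $E$, and the blow-ups of this measure at any point of $\p^*E$ converge to $\hn$ on a hyperplane (De Giorgi's theorem).

\begin{lem}\label{area}
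Let $s\geq0$. For all $t>s$,
\begin{equation}\label{mass}
0\leq\mu_i\big(\Omega_i(s,t)\big)-\int_s^tA_i\,d\tau\leq\eps_i\,\hne(\Omega).
\end{equation}
The set $E_s$ has finite perimeter, and for every continuous $\psi\geq0$,
\begin{equation}\label{lsc}
\int_{\p^*E_s}\psi\,d\hn\leq\liminf_{t\searrow s}\ \frac1{t-s}\ \liminf_{i\to\infty}\int_{\Omega_i(s,t)}\psi\,d\mu_i .
\end{equation}
Moreover $\hn(\p^*E_s)\leq A(s)$, with equality if $u_i\to u$ uniformly.
\end{lem}

\begin{proof}
Let $\zeta(y):=\min\{(y-s)_+,t-s\}$. By Fubini's theorem and integration by parts,
\[
\int_s^tA_i\,d\tau=\int_\Omega\zeta(u_i)\Div X_i\,d\hne=\int_{\Omega_i(s,t)}\frac{|\nabla u_i|^2}{W_i}\,d\hne .
\]
The last integrand lies between $W_i-\eps_i$ and $W_i$, which proves \eqref{mass}.

Extend $u_i$ and $u$ by zero to $N$. Then $|\nabla\zeta(u_i)|\leq W_i\mathbf 1_{\Omega_i(s,t)}$ a.e. In $L^1(N)$ we have $\zeta(u_i)\to\zeta(u)$ as $i\to\infty$, and $\zeta(u)/(t-s)\to\mathbf 1_{E_s}$ as $t\searrow s$. Applying lower semicontinuity twice bounds $\int\psi\,|D\mathbf 1_{E_s}|$ by the right-hand side of \eqref{lsc}. For $\psi\equiv1$ that side equals $A(s)$, by \eqref{mass} and right-continuity. This gives finite perimeter, \eqref{lsc}, and $\hn(\p^*E_s)\leq A(s)$.

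If the convergence is uniform and $t>s$, then $\{u_i>t\}\subset E_s$ for large $i$. Since $h_i\geq0$ and $|X_i|\leq1$,
\[
A_i(t)\leq\int_{E_s}\Div X_i\,d\hne\leq\hn(\p^*E_s).
\]
Let $i\to\infty$ and then $t\searrow s$ through regular values.
\end{proof}

For $0\leq s<T$ the bounded set $E_s$ has positive volume, hence positive perimeter, so $A(s)>0$. We can therefore define, for $t>s$,
\[
\bH(s,t):=\bigg(\frac{A(s)-A(t)}{\int_s^tA\,d\tau}\bigg)^{\frac1{k+1}},\qquad
\bH(s):=\lim_{t\searrow s}\bH(s,t)=\bigg(\frac{-A'(s)}{A(s)}\bigg)^{\frac1{k+1}},
\]
the limit existing for a.e.\ $s$. Equation \eqref{eq} says that $h_i^kW_i=\chi^k\leq1$. Hence the integral of $h_i^{k+1}$ over $\Omega_i(s,t)$ with respect to $\mu_i$ is at most $A_i(s)-A_i(t)$. For regular $s<t$ with $s<T$, H\"older's inequality and \eqref{mass} now give
\begin{equation}\label{holder}
\limsup_{i\to\infty}\int_{\Omega_i(s,t)}h_i^{\,l}\,d\mu_i\leq\bH(s,t)^l\int_s^tA\,d\tau,\qquad 0<l\leq k+1 .
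\end{equation}

\begin{lem}\label{volume}
The function $V$ is absolutely continuous on $[0,T]$, and $-V'\leq\bH^{\,k}A$ almost everywhere.
\end{lem}

\begin{proof}
For $l=k$ the left-hand side of \eqref{holder} equals $V(s)-V(t)$. Thus
\[
V(s)-V(t)\leq\bH(s,t)^k\int_s^tA\,d\tau\leq\big(A(s)-A(t)\big)^{\frac k{k+1}}\big(A(0)(t-s)\big)^{\frac1{k+1}} .
\]
By right-continuity this holds for all $0\leq s<t\leq T$. Summing and using H\"older's inequality, we see that $V$ varies by at most $A(0)\,\delta^{1/(k+1)}$ on disjoint intervals of total length $\delta$. So $V$ is absolutely continuous. Dividing the first inequality by $t-s$ and letting $t\searrow s$ gives the bound for $V'$.
\end{proof}

\section{The main estimate}

We now prove the second inequality in \eqref{two}.

\begin{prop}\label{estimate}
For a.e.\ $s\in(0,T)$ we have $\bH(s)\geq H_\kappa(A(s))$.
\end{prop}

In the proofs of the next two lemmas $i$ is fixed and large, and we drop it from the notation, so that $u$ stands for the smooth function $u_i$. The endomorphism $Q:=\id-X\otimes X$ has eigenvalues $1,\dots,1,\eps^2/W^2$, and
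\begin{equation}\label{Q}
Q\nabla u=\frac{\eps^2}{W^2}\nabla u,\qquad \tr(Q\nabla^2u)=-hW,\qquad \nabla W=-\nabla^2u(X).
\end{equation}

We begin with Euclidean space. The idea is to touch the graph of $u_i/\eps_i$ from outside by cylinders over a convex plane curve. They are parametrised by a direction $\theta\in\Sn$ and a level $\tau$, and the map from the contact point to $(\theta,\tau)$ replaces the Gauss map. For $k\geq n$ only the case $\beta=0$ of the lemma is needed, and then the curve is half a parabola.

\begin{lem}\label{contact}
Let $N=\R^{n+1}$, $0<s<t<T$, $c>0$ and $0\leq\beta<1$. With $\lambda_i:=c\,W_i^{-\beta}$ we have
\[
|\Sn|\,(t-s)\leq\liminf_{i\to\infty}\int_{\Omega_i(s,t)}\frac1{\lambda_i}\bigg(\frac{h_i+\lambda_i}{n+1}\bigg)^{n+1}d\mu_i .
\]
\end{lem}

\begin{proof}
Since $t<T$, we may assume $\max u_i>t$. Choose $D$ with $|x|\leq D$ on $\Omega$. Let
\[
g(y):=b\,\eps^2\big(y_+/\eps^2\big)^{\frac{2-\beta}{1-\beta}},
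\]
where the constant $b=b(c,\beta)>0$ is chosen so that
\begin{equation}\label{ode}
\eps^2g''=c\,(g')^\beta\quad\text{on }(0,\infty).
\end{equation}
For $\beta=0$ this is $g(y)=c\,y_+^2/(2\eps^2)$. Note that $\delta:=g^{-1}(2D)\to0$ as $\eps\to0$.

On $\{\nabla u\neq0\}$ define a smooth map $\Phi=(\theta,\tau)$ into $\Sn\times\R$ by
\begin{equation}\label{crit}
\theta+g'(\tau-u)\,\nabla u=0 ,
\end{equation}
that is, $\theta=-\nabla u/|\nabla u|$ and $\tau=u+(g')^{-1}(1/|\nabla u|)$. With $g'$ and $g''$ evaluated at $\tau-u$, put
\begin{gather*}
M:=g''\,\nabla u\otimes\nabla u-g'\,\nabla^2u,\\
K:=\big\{x\in\Omega(s,t)\ :\ |\nabla u|\geq\sqrt\eps,\ M\geq0\big\}.
\end{gather*}
The sets $K$ and $\Phi(K)$ are $\sigma$-compact, hence measurable.

\medskip
\noindent\underline{Claim 1:} $\hne(\Phi(K))\geq|\Sn|\,(t-s-\delta-2D\sqrt\eps)$.

\smallskip
Fix $\theta\in\Sn$, and for $\tau\in(s+\delta,t)$ let
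\[
m(\tau):=\max_{x\in\overline\Omega}\big(\theta\cdot x-g(\tau-u(x))\big).
\]
Since $g\geq0$ and $\max u>t$, we have $|m|\leq D$. A maximum point $x$ therefore satisfies $g(\tau-u(x))\leq2D$, so $u(x)\geq\tau-\delta>s$. In particular $x$ is an interior point, and \eqref{crit} holds there. This forces $g'>0$, so $u(x)<\tau<t$ and $\Phi(x)=(\theta,\tau)$. The second order condition for a maximum is $M(x)\geq0$.

The function $m$ is Lipschitz and nonincreasing. It is touched from below at $\tau$ by $\tau'\mapsto\theta\cdot x-g(\tau'-u(x))$. Wherever $m$ is differentiable we thus have
\[
-m'(\tau)=g'(\tau-u(x))=1/|\nabla u(x)| .
\]
As $\int|m'|\,d\tau\leq2D$, it follows that $|\nabla u(x)|\geq\sqrt\eps$, and so $x\in K$, for all $\tau$ outside a set of measure $2D\sqrt\eps$. Integrating over $\theta$ proves the claim.

\medskip
\noindent\underline{Claim 2:} On $K$ the Jacobian of $\Phi$ satisfies
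\[
J\Phi\leq(1+\eps)^{\frac{n+2}2}\,\frac W\lambda\bigg(\frac{h+\lambda}{n+1}\bigg)^{n+1}.
\]

Differentiating \eqref{crit} in a direction $v$ gives
\[
Mv=d\theta(v)-g''|\nabla u|\,d\tau(v)\,\theta .
\]
Since $d\theta(v)\perp\theta$, we obtain $\det M=g''|\nabla u|\,J\Phi$ on $K$. We have $|\nabla u|=W|X|$ and $g'=1/|\nabla u|$, so \eqref{ode} reads $\eps^2g''=\lambda|X|^{-\beta}$. Using \eqref{Q} and $|X|\leq1$, we find
\begin{align*}
\det(QM)&=\frac{\eps^2g''|\nabla u|}{W^2}\,J\Phi\ \geq\ \frac{\lambda|X|}{W}\,J\Phi ,\\
\tr(QM)&=\eps^2g''|X|^2+\frac h{|X|}\ \leq\ \frac{\lambda+h}{|X|}.
\end{align*}
Since $Q>0$ and $M\geq0$, the eigenvalues of $QM$ are nonnegative. Hence $\det(QM)\leq\big(\tr(QM)/(n+1)\big)^{n+1}$. The claim follows because $|X|^{-2}=1+\eps^2/|\nabla u|^2\leq1+\eps$ on $K$.

\medskip
By the area formula $\hne(\Phi(K))\leq\int_KJ\Phi\,d\hne$. Combine the two claims and let $i\to\infty$.
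\end{proof}

We turn to case (a). Let $r$ be the distance to a point $p\in N$, and put
\[
q:=\frac{2}{\kappa}\big(\cosh(\sqrt\kappa\,r)-1\big),\qquad\text{or}\quad q:=r^2\ \text{ if }\kappa=0 .
\]
This function is smooth on $N$. By direct calculation and the Hessian comparison theorem,
\begin{equation}\label{hess}
|\nabla q|^2=4q+\kappa q^2,\qquad\nabla^2q\geq(2+\kappa q)\id .
\end{equation}
For $\sigma>0$ with $\kappa\sigma^2<4$ define the positive function
\[
\psi_\sigma:=\frac{4\sigma^2-\kappa\sigma^4}{(q+\sigma^2)^2}.
\]

\begin{lem}\label{willmore}
In case {\rm(a)}, for $0<s<t$ there is a constant $C$, independent of $i$, such that for large $i$
\[
\int_{\Omega_i(s,t)}(\kappa+\psi_\sigma)\,d\mu_i\leq\frac14\int_{\Omega_i(s,t)}h_i^2\,d\mu_i+C\eps_i .
\]
\end{lem}

\begin{proof}
Let $\rho:=q+\sigma^2$ and $Y:=\nabla\log\rho$, so that $\nabla Y=\rho^{-1}\nabla^2q-Y\otimes Y$. Since $Q\geq0$ and $\tr Q\geq2$, \eqref{hess} gives
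\[
\tr(Q\nabla Y)\geq\frac{4+2\kappa q}{\rho}-\frac{4q+\kappa q^2}{\rho^2}+\la X,Y\ra^2=\kappa+\psi_\sigma+\la X,Y\ra^2 .
\]
Consider the vector field $Z:=WQY=WY+\la\nabla u,Y\ra X$. In its divergence the terms $\la\nabla W,Y\ra$ and $\nabla^2u(X,Y)$ cancel by \eqref{Q}. What remains is
\[
\Div Z=W\big(\tr(Q\nabla Y)-h\la X,Y\ra\big)\geq W\big(\kappa+\psi_\sigma-\tfrac14h^2\big).
\]
Again by \eqref{Q}, $\la Z,\nabla u\ra=-\eps^2\la X,Y\ra$. Let $\varphi$ vanish outside $(s,t)$, equal $1$ on $[s+\eps,t-\eps]$, and be linear in between. Then $\varphi(u)$ has compact support in $\Omega$, and
\[
\int_\Omega\varphi(u)\big(\kappa+\psi_\sigma-\tfrac14h^2\big)\,d\mu\leq\eps^2\int_\Omega\varphi'(u)\la X,Y\ra\,d\mathcal H^3\leq C\eps .
\]
By \eqref{mass}, the part of $\Omega(s,t)$ where $\varphi(u)\neq1$ has $\mu$-measure at most $C\eps$. Since $\psi_\sigma$ is bounded, the lemma follows.
\end{proof}

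\begin{proof}[Proof of Proposition \ref{estimate}]
Let $s\in(0,T)$ be a regular value at which $A$ is differentiable. In each case below we divide by $t-s$ and let $t\searrow s$ through regular values.

In case (a), Lemma \ref{willmore} together with \eqref{mass}, \eqref{lsc} and \eqref{holder} for $l=2$ gives
\[
\kappa A(s)+\int_{\p^*E_s}\psi_\sigma\,d\mathcal H^2\leq\frac14\,\bH(s)^2A(s).
\]
Choose $p$ in the nonempty set $\p^*E_s$. As $\sigma\to0$, the functions $\sigma^2\psi_\sigma(\exp_p(\sigma y))$ converge locally uniformly to $4(1+|y|^2)^{-2}$. So De Giorgi's theorem yields
\[
\liminf_{\sigma\to0}\int_{\p^*E_s}\psi_\sigma\,d\mathcal H^2\geq\int_{\R^2}\frac{4\,dy}{(1+|y|^2)^2}=4\pi .
\]
Hence $\bH(s)^2\geq16\pi/A(s)+4\kappa=H_\kappa(A(s))^2$.

In case (b) with $k\geq n$, take $\beta=0$ in Lemma \ref{contact}. The triangle inequality in $L^{n+1}(\mu_i)$, \eqref{mass} and \eqref{holder} for $l=n+1$ give
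\[
|\Sn|\leq\frac1c\bigg(\frac{\bH(s)+c}{n+1}\bigg)^{n+1}A(s)\qquad\text{for all }c>0 .
\]
The infimum of the right-hand side over $c$ is $(\bH(s)/n)^nA(s)$. Hence $\bH(s)\geq H_0(A(s))$.

In case (b) with $n-1\leq k<n$ we have $\chi\equiv1$ and $k\geq2$. Take $\beta=1/k$ and $c=1/n$. Then $\lambda_i=h_i/n$, and the integrand in Lemma \ref{contact} is $(h_i/n)^n$. Now \eqref{holder} for $l=n$ gives $|\Sn|\leq(\bH(s)/n)^nA(s)$ once more.
\end{proof}

\section{Monotonicity and the isoperimetric inequality}

\begin{prop}\label{mono}
In the setting of \S3, the function $f_\kappa(A)-V$ is nonnegative and nonincreasing on $[0,T]$.
\end{prop}

\begin{proof}
By Lemma \ref{volume} and Proposition \ref{estimate}, the inequalities \eqref{two}, and hence \eqref{chain}, hold a.e.\ in $(0,T)$. Since $V$ is absolutely continuous and $f_\kappa(A)$ is nonincreasing, we get for $0\leq s<t\leq T$
\[
V(s)-V(t)=-\int_s^tV'\,d\tau\leq-\int_s^t\big(f_\kappa(A)\big)'\,d\tau\leq f_\kappa(A(s))-f_\kappa(A(t)).
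\]
Nonnegativity follows from $V(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $T>0$. Take $\chi\equiv1$ and $u_i=u^{\eps_i}$. Then $V(t)=\hne(\{u>t\})$. As the convergence is uniform, Lemma \ref{area} gives $A(t)=\hn(\p^*\{u>t\})$ for every $t\geq0$. Now apply Proposition \ref{mono}.
\end{proof}

It remains to prove the corollary. The boundary of $U$ need not be mean convex, so we work in a large ball and let the weight $\chi$ single out $U$. For this we need solutions of \eqref{eq}, but no gradient bound uniform in $\eps$. We again omit the index $i$.

\begin{lem}\label{exist}
Let $\Omega=B_R(p)$ be a geodesic ball, $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$, and $0<\eps\leq1$. Then \eqref{eq} has a solution $u\in C^\infty(\overline\Omega)$ with $0\leq u\leq C(n,k,R)$.
\end{lem}

\begin{proof}
We first prove a-priori bounds. Let $r$ be the distance to $p$ and $v:=L(R^2-r^2)$. Since $\nabla^2r^2\geq2\id$ and $\tr Q\geq n$, the quantities $h_v,W_v$ formed with $v$ satisfy $h_vW_v\geq2nL$ and $W_v\leq1+2LR$. For large $L=L(n,k,R)$ it follows that $h_v>W_v^{-1/k}$. So $u-v$ has no interior maximum, and $0\leq u\leq v$. This also gives $|\nabla u|\leq2LR$ on $\p\Omega$.

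Let $w:=\log W$. We have $\nabla X=-W^{-1}Q\nabla^2u$, so that $\nabla_XX=Q\nabla w$ and $\tr((\nabla X)^2)\geq0$. The Ricci identity, \eqref{eq} and \eqref{Q} give
\begin{align*}
\Div(Q\nabla w)&=\la X,\nabla h\ra+\tr((\nabla X)^2)+\Ric(X,X)\geq-\frac hk\la X,\nabla w\ra-C_\eps,\\
\Div(Q\nabla u)&=-\eps^2\Div(X/W)=-\frac{\eps^2}W\big(h-\la X,\nabla w\ra\big),
\end{align*}
where $C_\eps:=1+\eps^{-1/k}\sup|\nabla\chi|+\sup_\Omega|\Ric|$. Put $\eta:=\sqrt{2C_\eps}/\eps$. At an interior maximum of $w-\eta u$ we have $\la X,\nabla w\ra=-\eta W|X|^2$, and therefore
\[
0\geq\Div\big(Q\nabla(w-\eta u)\big)\geq\eta^2\eps^2|X|^2-C_\eps .
\]
At such a point $|X|^2\leq1/2$, that is, $W\leq\sqrt2\,\eps$. Together with the bounds above, this bounds $W$ on $\overline\Omega$.

These estimates hold uniformly when $\chi$ is replaced by $\vartheta\chi$, $0\leq\vartheta\leq1$. The H\"older gradient and Schauder estimates \cite[Ch.~6, 13]{GT} then give uniform $C^{2,\alpha}$-bounds and smoothness. The linearised equation has no term of order zero and is thus uniquely solvable. The method of continuity, starting from $u=0$ at $\vartheta=0$, provides the solution.
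\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
Let $\Omega$ be a geodesic ball containing $U$, let $k=n$, and put $a:=\hn(\p U)$. Choose $\chi\not\equiv0$ with $0\leq\chi\leq1$, smooth and supported in the interior of $U$. Let $u_i$ be the solutions from Lemma \ref{exist} for a sequence $\eps_i\searrow0$. Since $h_i$ vanishes outside $U$,
\[
A_i\leq\int_U\Div X_i\,d\hne\leq a .
\]
By the strong maximum principle $u_i>0$ in $\Omega$. So \eqref{mass}, which does not use convergence of the $u_i$, gives
\[
\mu_i(\{u_i\leq t\})\leq at+\eps_i\hne(\Omega).
\]
As the $u_i$ are uniformly bounded, they are bounded in $W^{1,1}(\Omega)$. A subsequence converges in $L^1$ and a.e.\ to a bounded function $u$. By H\"older's inequality,
\[
\int_{\{u_i\leq t\}}\chi^k\,d\hne=\int_{\{u_i\leq t\}}h_i^k\,d\mu_i\leq a^{\frac k{k+1}}\big(at+\eps_i\hne(\Omega)\big)^{\frac1{k+1}} .
\]
Letting $i\to\infty$ with Fatou's lemma, and then $t\searrow0$, we see that $u>0$ a.e.\ on $\{\chi>0\}$. Hence $T>0$, and Proposition \ref{mono} yields
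\[
\int_\Omega\chi^k\,d\hne=V(0)\leq f_\kappa(A(0))\leq f_\kappa(a).
\]
Finally let $\chi$ increase to the characteristic function of the interior of $U$.
\end{proof}

\end{document}
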